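\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\EE{\mathbb E}
\def\SNR{\text{SNR}}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\cG{\mathcal G}
\def\cL{\mathcal L}

\begin{document}
\title{The Capacity of Large Wireless Networks to Within a Constant Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The operating regimes of large random wireless networks with phase fading are known at the level of scaling exponents. In this paper, we determine the capacity to within a constant factor in all four regimes, for every path loss exponent $\alpha\ge2$ other than $3$ and $4$. At these two values we do so in part of the SNR range and leave a gap that is at most logarithmic in the rest.

A two-hop scheme removes the unbounded overhead of hierarchical cooperation. It shows in particular that dense networks have capacity of order $n\log n$. The analysis also reveals a regime that exponents cannot detect. At low SNR and for $3<\alpha<4$, multihop is not order optimal: the capacity exceeds its throughput by a factor of exact order $(\log 1/\SNR)^{(\alpha-1)(4-\alpha)/4\alpha}$. The gain is achieved by opportunistic beamforming, and the matching converse combines random cuts with reverse hypercontractivity.
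\end{abstract}

\section{Introduction}

For a single Gaussian link, the formula $\log(1+\SNR)$ says what an extra decibel is worth at every operating point. For a network of $n$ source-destination pairs, the scaling laws initiated by Gupta and Kumar \cite{GK} are much coarser. \"Ozg\"ur, Johari, Tse and L\'ev\^eque \cite{OJTL} described such a network by the path loss exponent $\alpha$, the SNR between typical nearest neighbors, $s=\SNR_s$, and the long-distance SNR,
$$\SNR_l=n^{1-\alpha/2}s.$$
For $s=n^\beta$ they proved that the total capacity $C_n$ is $n^{e+o(1)}$, and found four regimes. If $\beta\ge\alpha/2-1$, then $e=1$ (Regime I). Otherwise $e=2-\alpha/2+\beta$ for $\alpha\le3$ (Regime II). For $\alpha>3$, it is $1/2+\beta$ when $\beta\le0$ (Regime III) and $1/2+\beta/(\alpha-2)$ when $\beta>0$ (Regime IV).

What is hidden in the factor $n^{o(1)}$? The lower bounds in Regimes I, II and IV rest on hierarchical cooperation \cite{OLT}. Even after the refinements in \cite{GXS,NGS}, this scheme loses a factor $\exp(\log^{1/2+o(1)}n)$. The upper bounds lose as well; the one in \cite{NGS} for $2<\alpha\le3$ carries a factor $\log^6n$. Sharper results cover particular cases. For dense networks ($\beta=\alpha/2$), Niesen \cite{Niesen} used interference alignment to place the capacity between orders $n$ and $n\log n$. Franceschetti et al.\ \cite{FDTT} removed the logarithmic loss from multihop. Xie and Kumar \cite{XK} bounded the transport capacity by a constant times the total power when $\alpha>4$ and the nodes have a minimum separation.

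\bigbreak
We work in the model of \cite{OJTL} and write
$$\Lambda=1+\log^+\frac1s,\qquad \eta=\frac{(\alpha-1)(4-\alpha)}{4\alpha}.$$
Our main result is the following.

\begin{theorem}\label{thm:main}
Fix $\alpha\ge2$ and $\beta_0>0$, and let $s=s_n\ge n^{-\beta_0}$. With high probability, $C_n$ lies within constant factors, depending only on $\alpha$ and $\beta_0$, of
\begin{equation}\label{eq:main}
\begin{cases}
n\log(1+\SNR_l)&\SNR_l\ge1\text{ or }2\le\alpha<3\\
\sqrt n\,s^{1/(\alpha-2)}&\SNR_l<1\le s\text{ and }\alpha>3\\
\sqrt n\,s\,\Lambda^{\eta}&s<1\text{ and }3<\alpha<4\\
\sqrt n\,s&s<1\text{ and }\alpha>4.
\end{cases}
\end{equation}
\end{theorem}
\bigbreak

Two boundary cases are missing from (\ref{eq:main}). We do not determine their order, but we prove the following.

\begin{theorem}\label{thm:crit}
Under the same assumptions, with high probability and for any fixed $\epsilon>0$,
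\begin{align*}
\Lambda^{1/6}\lesssim\frac{C_n}{\sqrt n\,s}&\lesssim\log\frac{2}{\SNR_l}&&\text{if }\alpha=3,\ \SNR_l<1,\\
1\lesssim\frac{C_n}{\sqrt n\,s}&\lesssim\Lambda^\epsilon&&\text{if }\alpha=4,\ s<1.
\end{align*}
\end{theorem}

The first line of (\ref{eq:main}) merges Regimes I and II into the point-to-point formula: each pair gets the rate of a private link at the long-distance SNR. Dense networks have $\SNR_l=n$, so their capacity is of order $n\log n$. The second line shows that the expression proposed in \cite{OJTL} for Regime IV is correct up to a constant.

The lower bounds in these two lines come from combining several fading slots so that the channel becomes an approximate isometry. The pairing of slots is due to Nazer et al.\ \cite{NGJV}. Jeon, Chung and Jafar \cite{JCJ} matched channels across amplify-and-forward hops to cancel interference. Sums of coupled Gaussian vectors are studied, for other purposes, in \cite{Song}.

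The third line is the most unexpected. Regime III splits at $\alpha=4$, and below this value multihop loses an unbounded factor. At low SNR the nodes are silent most of the time. A group of about $\sqrt\Lambda$ nodes can therefore afford to wait until all of its phases align, and then beamform. To spread data within the group we use stages of growing size, an idea taken from the telescopic beamforming of Merzakreeva, L\'ev\^eque and \"Ozg\"ur \cite{MLO}.

The converse has to show that coherence is expensive at both ends of a link. At the transmitters we average over random cuts; Niesen and Diggavi \cite{ND} showed the importance of treating many cuts at once. At the receivers we use reverse hypercontractivity. Liu and \"Ozg\"ur \cite{LO}, building on \cite{LHV}, applied this tool to a single relay, and we extend their argument to many interacting relays.

Section~\ref{sec:model} gives the model. Sections~\ref{sec:cut} and~\ref{sec:low} prove the upper bounds in both theorems, and Section~\ref{sec:ach} proves the lower bounds. Section~\ref{sec:conc} concludes. The geometric arguments are in the appendices.

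\section{Model}\label{sec:model}

We measure distance in units of the typical nearest neighbor distance. Thus $2n$ nodes are placed independently and uniformly in $[0,2\sqrt n]\times[0,\sqrt n]$. They form $n$ source-destination pairs, chosen independently of the positions. At time $t$, node $i$ receives
$$Y_{i,t}=\sum_{k\ne i}r_{ik}^{-\alpha/2}e^{j\theta_{ik,t}}X_{k,t}+Z_{i,t}.$$
Here $r_{ik}$ is the distance, the noises are independent $\mathcal{CN}(0,1)$ variables, and every node has average power at most $s$. At each time the phases are independent and uniform. The array of phases is stationary and ergodic in time, and all nodes know it causally. The capacity $C_n$ is $n$ times the supremum of the rates $R$ that all pairs can achieve simultaneously.

Logarithms are natural. The symbols $\lesssim$, $\gtrsim$, $\asymp$ and $K$ involve constants that depend only on $\alpha$, $\beta_0$ and, where it appears, $\epsilon$. We take $n$ large, and w.h.p.\ means with probability tending to one over the positions. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. Note that $\Lambda\lesssim\log n$.

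\section{Cutset Upper Bound}\label{sec:cut}

A random network contains crowded spots and very close pairs. We first absorb these into the transmit powers. Let
$$D_k=\sup_{r\ge1}r^{-2}\,\#\{i:r_{ik}\le r\}\ge1.$$

\begin{lemma}\label{lem:geo}
For each fixed $p$, w.h.p.\ $\sum_kD_k^p\lesssim n$. Moreover, the nodes can be partitioned into clusters with two properties. The cluster of $k$ lies within distance $1/2$ of $k$, and so has at most $D_k$ nodes. Every node $i$ outside it has $r_{ik}\ge1/(16D_k)$.
\end{lemma}

Lemmas~\ref{lem:geo} and~\ref{lem:block} are proved in Appendix~\ref{app:geo}. We assign to all nodes of a cluster the position of one of its members, and write $z_k$ for the horizontal coordinate assigned to $k$.

For $\ell=1,2,4,\dots$, tile the plane by squares of side $\ell$. Two squares are \emph{close} if their indices differ by at most $2$ in each coordinate. A \emph{block} $b=(B,B')$ of scale $\ell$ consists of the node sets of two close squares, regarded as receivers and transmitters. Each link between different clusters is assigned to the block of smallest scale that contains it. Only scales $\ell\le2\sqrt n$ occur, and each node lies in at most $50$ blocks per scale.

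Put $M_b=\max(\ell^2,|B|,|B'|)$. For $k\in B'$ we have $M_b\lesssim D_k\ell^2$. A link of $b$ from $k$ has length at least $\ell/(16D_k)$: for $\ell=1$ this is Lemma~\ref{lem:geo}, and for $\ell\ge2$ the length is at least $\ell-1$. In this section and the next, we multiply $X_k$ by $\lambda_k=KD_k^{1+\alpha/2}$ and divide the gains from $k$ by $\lambda_k$. For $K$ large, the matrix $H_b$ of the links assigned to $b$ then satisfies
\begin{equation}\label{eq:gb}
|(H_b)_{ik}|^2\le g_b:=\ell^{-\alpha}(\ell^2/M_b)^2.
\end{equation}
With $e_k=s\lambda_k^2D_k\ge s$, the power of node $k$ is at most $e_k/D_k$, and w.h.p.
\begin{equation}\label{eq:energy}
\textstyle\sum_ke_k\lesssim ns.
\end{equation}

\begin{lemma}\label{lem:block}
The rows and columns of $H_b$ have squared norm at most $g_bM_b\le\ell^{2-\alpha}$, and $\|H_b\|_F^2\le\ell^{4-\alpha}$. Outside a set of \emph{atypical} phases, of probability at most $\min(1,s)\ell^{-\alpha}$, we can write $H_b=H_b'+H_b''$ with both terms supported on the links of $b$ and
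$$\|H_b'\|^2\lesssim\ell^{2-\alpha},\qquad\|H_b''\|_F^2\lesssim\Lambda\ell^{-\alpha}.$$
\end{lemma}

Let $\cS$ be the set of pairs whose source is in the leftmost quarter of the network and whose destination is in the rightmost quarter. W.h.p.\ $|\cS|\ge n/20$. We cut the network along a vertical line whose coordinate $x$ is uniform on $[2\sqrt n/3,4\sqrt n/3]$. Node $i$ is on the right if $z_i>x$.

Fix a code of rate $R$. Let $\sigma_{i,b}^2$ be the second moment of $(H_bX)_i$, given the phase process and a uniformly chosen time. It does not depend on $x$. A receiver at distance $d=z_i-x>0$ from the cut hears the left side only through blocks of scale $\ell_b\ge d/3$. The cutset bound, followed by the Hadamard and Minkowski inequalities, gives
$$nR\lesssim\sum_{i:z_i>x}\EE\,\psi^2\Big(\sum_{b:\,i\in B,\ \ell_b\ge(z_i-x)/3}\sigma_{i,b}\Big),$$
where $\psi(v)=\sqrt{\log(1+v^2)}$. The function $\psi$ is subadditive, because $\psi(v)/v$ decreases. By the Cauchy--Schwarz inequality, the term of node $i$ is therefore at most $K\sum_b(\ell_b/d)^{1/2}\EE\psi^2(\sigma_{i,b})$, summed over the same blocks. Averaging over $x$ yields
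\begin{equation}\label{eq:avg}
nR\lesssim n^{-1/2}\sum_b\ell_b\sum_{i\in B}\EE\log(1+\sigma_{i,b}^2).
\end{equation}

For typical phases, $\|H_b\|^2\lesssim\ell^{-\alpha}(\ell^2+\Lambda)$. For atypical phases we use
\begin{equation}\label{eq:atyp}
\log(1+y)\le2\log\ell+\log(1+y/\ell^2)
\end{equation}
and $\|H_b\|^2/\ell^2\le\ell^{2-\alpha}$. The first term in (\ref{eq:atyp}) contributes at most $2\min(1,s)\ell^{-\alpha}\log\ell\lesssim\log(1+s\ell^{2-\alpha})$ in expectation. There are at most $50n$ pairs $(i,b)$ per scale. Jensen's inequality and (\ref{eq:energy}) now give
\begin{equation}\label{eq:cut}
C_n\lesssim\sqrt n\sum_{\ell}\ell\log\big(1+s\ell^{-\alpha}(\ell^2+\Lambda)\big),
\end{equation}
where $\ell$ runs over the powers of two up to $2\sqrt n$.

If $s\ge1$, then $\Lambda=1$ and can be dropped. If $s<1$, it adds at most $Ks\Lambda$ to the sum. We evaluate (\ref{eq:cut}) in three cases.
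\begin{itemize}
\item[1)] Let $\SNR_l\ge1$ or $\alpha<3$. The sum without $\Lambda$ is at most
$$K\sqrt n\sum_{h\ge0}2^{-h}\log(1+2^{h(\alpha-2)}\SNR_l),$$
which is $\lesssim\sqrt n\log(1+\SNR_l)$. If $s<1$, then $\alpha<3$ and $s\Lambda\lesssim\sqrt n\,\SNR_l$.
\item[2)] Let $\alpha>3$ and $\SNR_l<1\le s$. The terms decay geometrically on both sides of $\ell=s^{1/(\alpha-2)}$, so the sum is $\lesssim s^{1/(\alpha-2)}$.
\item[3)] Let $\alpha=3$ and $\SNR_l<1$. The scales $\ell\le s$ contribute at most $Ks$ in total, and each larger scale contributes at most $s$. Including $s\Lambda$, the sum is $\lesssim s\log(2/\SNR_l)$.
\end{itemize}
This proves the upper bounds in the first two lines of (\ref{eq:main}) and in the first line of Theorem~\ref{thm:crit}.

\section{Upper Bounds at Low SNR}\label{sec:low}

We now assume $s<1$ and $\alpha>3$. Here (\ref{eq:cut}) is too large, since it lets the nodes on each side of the cut cooperate for free.

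\subsection{An Inequality for Weakly Coupled Relays}

Consider units $c$ with vector inputs $X_{c,t}$, $1\le t\le N$. Fix numbers $a_c>0$, a subset $\cP$ of the units, and deterministic matrices $M_t$ and $F_t$ with $F_{cc,t}=0$. The signals are
\begin{align*}
U_t&=M_tX_t+Z^U_t,\\
O_{c,t}&=\sqrt{a_c}\,X_{c,t}+Z^O_{c,t}\quad(c\in\cP),\\
Y_{c,t}&=S_{c,t}+Z_{c,t},\qquad S_t=F_tX_t,
\end{align*}
with independent standard Gaussian noises. The signals $U$ and $O$ are public, and $Y_c$ is private to $c$. The input $X_{c,t}$ is a function of $U^{t-1},O^{t-1},Y_c^{t-1}$ and, if $c\notin\cP$, of a message $W$. Let $X^c$ denote $X$ with the entries outside $c$ set to zero, and put
\begin{gather*}
E_c=\sum_t\EE\|X_{c,t}\|^2,\qquad\sigma_c^2=\max_t\sum_{c'}\frac{\|F_{cc',t}\|_F^2}{a_{c'}},\\
\cL_c=\sum_t\EE\big(\|M_tX_t^c\|^2+\|F_tX^c_t\|^2\big).
\end{gather*}

\begin{lemma}\label{lem:weak}
In this setting,
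\begin{multline}\label{eq:weak}
I(W;U,O)\le\sum_tI(X_t;U_t\,|\,U^{t-1},O^{t-1})\\
+\sum_{c\notin\cP}a_cE_c+\sum_{c\in\cP}\big(4\sigma_c^2a_cE_c+2\cL_c\big).
\end{multline}
\end{lemma}

The point is that a relay in $\cP$ is charged only a fraction of order $\sigma_c^2$ of the information $a_cE_c$ that it may publish. The proof uses Borell's reverse hypercontractive inequality \cite{Borell}. Let $\xi,\zeta$ be independent centered Gaussian vectors whose sum is standard, with $\mathrm{Cov}\,\xi\preceq(1-p)I$ and $0<p\le1$. Then for $f\ge0$,
\begin{equation}\label{eq:borell}
\EE_\xi\log\EE_\zeta f(\xi+\zeta)\ge p^{-1}\log\EE f(\xi+\zeta)^p.
\end{equation}
Borell's statement is the case $\mathrm{Cov}\,\xi=(1-p)I$, and the general case follows from Jensen's inequality.

{\it Proof of Lemma~\ref{lem:weak}:} For every unit, introduce $V_{c,t}=\sqrt{a_c}X_{c,t}+Z^V_{c,t}$ with fresh noise. No unit observes $V$. Put $\Pi=(U,O,V)$, $\tilde O_c=(O_c,V_c)$ and $Z=(Z_c)_c$. Then
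\begin{equation}\label{eq:split}
I(W;U,O)\le I(W,Z;\Pi)-I(Z;\Pi\,|\,W).
\end{equation}
The variable $\cG_{c,t}=(W,\Pi^{t-1},(Y_{c'}^{t-1})_{c'\ne c})$ determines the inputs at time $t$ of all units other than $c$. For $c\in\cP$ let
$$I_c=\sum_tI(X_{c,t};\tilde O_{c,t}\,|\,\cG_{c,t})\le2a_cE_c.$$

The last term in (\ref{eq:split}) is the sum over $t$ of $h(\Pi_t|W,\Pi^{t-1})$ minus the entropy of the noise in $\Pi_t$. Expand it by the chain rule, taking the $\tilde O_{c,t}$ first, and condition the term of $c$ further on $\cG_{c,t}$. The other $\tilde O_{c',t}$ are then known up to independent noise. Hence
\begin{equation}\label{eq:low}
I(Z;\Pi\,|\,W)\ge\textstyle\sum_{c\in\cP}I_c.
\end{equation}
Next, $S_c$ is determined by $W$, $\Pi$ and the other private signals. Given $\cG_{c,t}$, the new public signals and the other new private signals are independent Gaussian observations of $X_{c,t}$. The chain rule over time gives
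\begin{equation}\label{eq:up}
I(Z_c;S_c,\Pi)\le I_c+\cL_c.
\end{equation}

For any probability density $Q$,
$$I(W,Z;\Pi)\le\EE\log\frac{p(\Pi|W,Z)}{Q(\Pi)}.$$
We take $Q$ to be a product of causal kernels. For $U_t$ we use its true law given $U^{t-1},O^{t-1}$, which produces the first term of (\ref{eq:weak}). For $V_c$ with $c\notin\cP$ we use pure noise, which produces the second. For $\tilde O_c$ with $\sigma_c^2>1/2$ we also use pure noise, at cost $2a_cE_c\le4\sigma_c^2a_cE_c$.

For each remaining $c\in\cP$, let $L_c(y)$ be the Gaussian likelihood of the observed $\tilde O_c$ if $c$ had received the private sequence $y$ along with the observed public signals. The function $L_c$ depends only on $(U,O,V_c)$, and the factor of $c$ in $p(\Pi|W,Z)$ is $L_c(Y_c)$. We can estimate $S_c$ from $V$ by
$$\sum_{c'}F_{cc',t}V_{c',t}/\sqrt{a_{c'}}=S_{c,t}+\xi_{c,t}.$$
The error $\xi_c$ is Gaussian with covariance at most $\sigma_c^2I$. It is independent of $(Y_c,S_c,U,O,V_c)$ because $F_{cc,t}=0$. Let $\zeta$ be an independent Gaussian vector with covariance $I-\mathrm{Cov}\,\xi_c$, and use the factor $Q_c=\EE_\zeta L_c(S_c+\xi_c+\zeta)$. This is a causal kernel: it describes unit $c$ driven by a signal built from $V$.

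Average over $\xi_c$ using (\ref{eq:borell}) with $p=1-\sigma_c^2$. With $Z'$ an independent copy of $Z_c$, we get
$$\EE\log\frac{L_c(Y_c)}{Q_c}\le\frac1p\,\EE\log\frac{L_c(S_c+Z_c)^p}{\EE_{Z'}L_c(S_c+Z')^p}.$$
For each value of $(S_c,\Pi)$, the last ratio is a probability density in $Z_c$ relative to its prior. Its expected logarithm is therefore at most $I(Z_c;S_c,\Pi)$. By (\ref{eq:split})--(\ref{eq:up}), the net contribution of $c$ is at most
$$\frac{I_c+\cL_c}{1-\sigma_c^2}-I_c\le4\sigma_c^2a_cE_c+2\cL_c.\eqno\square$$

\subsection{Random Cuts}

We apply Lemma~\ref{lem:weak} with the clusters as units. Fix a code, choose $x$ as before, and put $u_k=1+|z_k-x|$. Let $q\ge1$ be an increasing function with $q(2u)\lesssim q(u)$ and $q(u)\ge u^{1/2}$. \emph{Pin} each cluster $c$ independently with probability $1/q(u_c)$. Let $W$ consist of the messages in $\cS$ whose sources are not pinned. Their expected number is at least $n/40$. We condition on $x$, the pinning, the phase process and all other messages.

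In each slot we will split $H_b$ into a \emph{paid} part $P_b$, a \emph{private} part $F_b$ and a \emph{simulated} part. We also choose weights $0<w_b\le1$ such that $\sum_{b:i\in B}w_b\le K_0$ for every $i$. Put
$$U_b=\sqrt{2K_0/w_b}\,P_bX+Z^U_b,\qquad F=2\textstyle\sum_bF_b,$$
where $U_b$ is indexed by $B$. The sum $H^{\rm s}$ of the simulated parts must have its nonzero columns in $\cP$ and satisfy
\begin{equation}\label{eq:sim}
\|H^{\rm s}\,\mathrm{diag}(a)^{-1/2}\|\le1/2.
\end{equation}
Then
$$H^{\rm s}\,\mathrm{diag}(a)^{-1/2}O+\sum_b\sqrt{w_b/(2K_0)}\,U_b+Y/2$$
equals $\sum_bH_bX$ plus Gaussian noise of covariance at most $I$. We add independent public noise to bring the covariance to $I$, and condition on this noise too. Each cluster adds the effect of its internal links. The code now runs in the setting of Lemma~\ref{lem:weak}. Once the public noise is averaged out, it has its original law whatever $x$ and the pinning are.

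If the rows of $F$ for a cluster always vanish, we replace its $Y_c$ by public noise. We will arrange this for the pinned clusters and for the clusters of the destinations in $\cS$. Their inputs and outputs are then functions of the public signals. By Fano's inequality, $nR$ is at most a constant times the expected right side of (\ref{eq:weak}) divided by $N$, up to a term that vanishes with the error probability.

Call a block \emph{near} if the square of $B'$ is at distance $d\le4\ell$ from the cut, and \emph{far} otherwise. Put $u_b=\ell$ for near blocks, $u_b=1+d$ for far blocks, and $q_b=q(u_b)$. All nodes of $b$ have $u_k\le8u_b$. A far block lies on one side of the cut, and its nodes have $u_k\asymp u_b$. A given block is near for a set of $x$ of length at most $9\ell$.

Each row of $U_b$ contributes at most $\log(1+2K_0v/w_b)$ per slot to the first term of (\ref{eq:weak}). Here $v$ is the mean square error of any prediction of that row of $P_bX$ from the public past. We say that $b$ has \emph{cost} $\kappa_b$ if its expected contribution per slot, given $x$, is
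$$\lesssim\frac{\kappa_b}{w_b}\sum_{k\in B\cup B'}e_k.$$
We use three rules.
\begin{itemize}
\item[(i)] Without prediction, paying a matrix costs its squared operator norm. Paying only its pinned rows multiplies this by the largest pinning probability in $B$.
\item[(ii)] The inputs of pinned nodes are known, so we may predict $(H_bX)_i$ by $\sum_{k\text{ pinned}}q(u_k)(H_b)_{ik}X_k$. Over the pinning this is unbiased, with variance at most $Kq_bg_b\sum_{k\in B'}D_k|X_k|^2$. It does not depend on whether $i$ is pinned. Thus paying at most $m$ rows selected by the phases costs $q_bg_bm$, and paying the pinned rows costs $q_bg_b\sum_{i\in B}1/q(u_i)$.
\item[(iii)] Paying all of $H_b$ whenever its phases are atypical costs $\ell^{2-\alpha}$, by (\ref{eq:atyp}) and Lemma~\ref{lem:block}. Hence paying all of $H_b$ at all times costs $\ell^{-\alpha}(\ell^2+\Lambda)$.
\end{itemize}

\subsection{The Case $\alpha>4$}

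Take $q(u)=u^{\alpha/2-1}$ and $w_b=\ell^{-(\alpha-4)/4}$. In this case only, we pin every cluster on the right, take $\cP=\emptyset$ and let $a_c\downarrow0$. Pinned nodes on the right enter the prediction with coefficient one.

Near blocks are paid in full, at cost $q_b\ell^{2-\alpha}=\ell^{1-\alpha/2}$ by (ii). Far blocks on the right are paid in full and predicted exactly, at no cost. In far blocks on the left, the pinned rows are paid, at cost $\ell^{4-\alpha}/q_b$ by (i), and the other rows are private. Averaging over $x$ and using (\ref{eq:energy}), we get
$$C_n\lesssim\sqrt n\,s\sum_\ell\ell^{\frac{\alpha-4}4}\Big(\ell^{2-\frac\alpha2}+\ell^{4-\alpha}\!\int_1^\infty\!\frac{du}{q(u)}\Big)\lesssim\sqrt n\,s.$$

\subsection{The Case $3<\alpha<4$}

Put $\ell_0=\Lambda^{1/4}$ and
$$q(u)=\frac{u^2}{\min(u,\ell_0)^{4/\alpha}},\qquad\mu(u)=q(u)^{1-\alpha/2}.$$
Then
$$\mu(u)=q(u)\min(u,\ell_0)^2u^{-\alpha}\ge u^{2-\alpha}.$$
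The product $u\mu(u)$ equals $u^{4\eta}$ for $u\le\ell_0$ and $\Lambda^\eta(u/\ell_0)^{3-\alpha}$ for $u\ge\ell_0$. In particular $\int_1^\infty\mu\lesssim\Lambda^\eta$. Write $\mu_b=\mu(u_b)$ and $\delta=\frac14\min(\alpha-3,4-\alpha)$, and set
$$w_b=\begin{cases}\min(\ell/\ell_0,\ell_0/\ell)^\delta&b\text{ near}\\ \min(\ell^2/q_b,q_b/\ell^2)^\delta&b\text{ far.}\end{cases}$$
These weights have bounded sums at each node. Let $\cP$ be the set of clusters on the right. Take $a_c=\mu(u_c)$ on the left and $a_c=K_1q(u_c)\mu(u_c)$ on the right, with $K_1$ large. There are five kinds of blocks.

\emph{1) Near, $\ell\le\ell_0$.} Pay everything. By (ii), the cost is $q_b\ell^{2-\alpha}=\mu_b$.

\emph{2) Near, $\ell>\ell_0$ and $q_b\ge\ell_0^2$.} Pay everything. By (iii), the cost is $\ell^{-\alpha}(\ell^2+\ell_0^4)\le2\mu_b$.

\emph{3) Near, $\ell>\ell_0$ and $q_b<\ell_0^2$.} Here $\ell<\ell_0^{1+2/\alpha}$. For atypical phases, pay everything. For typical phases, call a row \emph{heavy} if its squared norm in $H_b''$ exceeds $\ell_0^2\ell^{-\alpha}$. There are at most $K\ell_0^2$ heavy rows. Pay the heavy and the pinned rows of $H_b$. In the other rows, $H_b'$ is paid and $H_b''$ is private. Apart from the pinned rows, the cost is $\lesssim\ell^{2-\alpha}+q_b\ell_0^2\ell^{-\alpha}\lesssim\mu_b$. Since $\int_1^\infty du/q(u)\lesssim\ell_0^{4/\alpha-1}$, the cost of the pinned rows, integrated over $x$, is
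$$\lesssim q_b\ell^{2-\alpha}\ell_0^{4/\alpha-1}=\ell\mu_b\cdot\ell\,\ell_0^{4/\alpha-3}\le\ell\mu_b.$$

\emph{4) Far, $\ell^2\le q_b$.} On the right, the whole block is simulated. On the left, the pinned rows are paid and the others are private. By (i), the cost is $\ell^{4-\alpha}/q_b\le\mu_bw_b^2$.

\emph{5) Far, $\ell^2>q_b$.} If $\ell^2\ge\Lambda$, pay everything. Otherwise the pinned rows are paid and the others are private. By (iii) or (ii), the cost is $\lesssim\ell^{2-\alpha}\le\mu_bw_b^2$.

Pinned rows are never private. Neither are the rows of the cluster of a destination in $\cS$: its near blocks are of the second kind, and its far blocks have $q_b\ge\Lambda$. To check (\ref{eq:sim}), consider the row or column of a node with $u_k=u$. Its absolute sum in $H^{\rm s}\,\mathrm{diag}(a)^{-1/2}$ is
$$\lesssim\big(K_1q(u)^{2-\alpha/2}\big)^{-1/2}\sum_{\ell^2\lesssim q(u)}\ell^{2-\alpha/2}\lesssim K_1^{-1/2}.$$
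Schur's test gives (\ref{eq:sim}) for $K_1$ large.

It remains to bound the terms of $\cP$ in (\ref{eq:weak}). A node $i$ on the right has private links only in blocks of the third and fifth kinds. The former have $\ell\ge u_i/8$, and their transmitters have $a_k\gtrsim\mu_b$. Hence
\begin{align*}
\sum_k\frac{|F_{ik}|^2}{a_k}&\lesssim\sum_{\ell\ge u_i/8}\frac1{q(\ell)}+\sum_{\ell^2\gtrsim q(u_i)}\frac{\ell^{2-\alpha}}{q(u_i)\mu(u_i)}\\
&\lesssim\frac1{q(u_i)}.
\end{align*}
So $\sigma_c^2a_c\lesssim|c|\,\mu(u_c)$. The terms of (\ref{eq:weak}) that involve $E_c$ therefore total at most $KN\sum_k\mu(u_k)e_k$ in expectation. The columns of $P_b$ and $F_b$ have squared norm $\lesssim\ell^{2-\alpha}$, and blocks of the fourth kind do not contribute to $\cL_c$ for $c\in\cP$. By the Cauchy--Schwarz inequality within each cluster, the terms $\cL_c$ add a cost $\ell^{2-\alpha}$ to blocks of the other kinds. This is within the bounds above.

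In summary, a far block costs $\lesssim\mu_bw_b^2$. The cost of a block, integrated over the $x$ for which it is near, is $\lesssim\ell\mu(\ell)\le\Lambda^\eta w_b^2$. Summing over the blocks at each node and averaging over $x$, we conclude that
$$C_n\lesssim\frac1{\sqrt n}\sum_ke_k\Big(\int_1^\infty\mu+\Lambda^\eta\Big)\lesssim\sqrt n\,s\,\Lambda^\eta.$$

The path loss entered this argument only through (\ref{eq:gb}). If $\alpha=4$, then (\ref{eq:gb}) also holds with any smaller exponent. Since $\eta\to0$ as $\alpha\uparrow4$, we obtain the second upper bound in Theorem~\ref{thm:crit}.

\section{Order Optimal Communication Schemes}\label{sec:ach}

We return to the original gains and the power constraint $s$.

\subsection{Combining Fading Slots}

All our schemes are described by scripts. A \emph{script} of length $T$ is a random list of phase arrays $\theta^{(1)},\dots,\theta^{(T)}$, together with random linear operations with bounded coefficients. It is known to all nodes. Each array has independent uniform entries, but the arrays may depend on one another in any way.

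The script carries data streams, each holding an independent $\mathcal{CN}(0,1)$ symbol, and declares each stream active or inactive. In step $r$ the channel has phases $\theta^{(r)}$, and each node sends a linear function of its symbols and earlier observations. At the end, each destination forms a linear estimate of its symbol. The next lemma is a form of the slot matching in \cite{NGJV}.

\begin{lemma}\label{lem:script}
Suppose that every node has expected energy at most $Ts$ in the script. A stream that is active with probability $\tau$, and has mean square error at most $D<1$ given that it is active, can be given the rate $(\tau/T)\log(1/D)$. These rates are simultaneously achievable.
\end{lemma}

{\it Proof of Lemma~\ref{lem:script}:} Draw $N$ independent copies of the script, and partition the torus of phase arrays into small boxes. Use $T$ periods of $(1+\epsilon)N$ slots. In each slot of period $r$, the nodes execute step $r$ of the first waiting copy whose $\theta^{(r)}$ lies in the same box as the current phases. By the ergodic theorem, all copies are completed with probability tending to one as $N\to\infty$. The phase mismatch changes all signals by a mean square amount that tends to zero with the box size.

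Each stream places a random Gaussian codeword of length $N'=\lfloor(\tau-\epsilon)N\rfloor$ in its active copies. By the law of large numbers, the squared normalized correlation of this codeword with the estimates exceeds $1-D-\epsilon$. An independent codeword does so with probability $(D+\epsilon)^{N'-1}$. Maximum correlation decoding thus achieves the stated rate as $\epsilon\to0$. The law of large numbers also gives the power constraint, with a node stopping if it exhausts its budget. Finally, we fix a good realization of the scripts and codebooks.\hfill$\square$

\subsection{Cooperation in Two Hops}

\begin{lemma}\label{lem:two}
Consider disjoint sets of nodes, each with at least $m_0\ge480$ nodes and diameter at most $d$. Any traffic within these sets is achievable if every node sends and receives a total rate of at most $K^{-1}\log(1+sm_0d^{-\alpha})$.
\end{lemma}

{\it Proof of Lemma~\ref{lem:two}:} Let $m$ be half the size of a set, rounded down. By Birkhoff's theorem it suffices to treat permutation traffic. A permutation splits into a bounded number of batches of $k\le m/240$ node-disjoint pairs. We serve one batch in every set simultaneously, using $m$ other nodes of the set as relays. Put $g=d^{-\alpha}$.

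We first observe that
\begin{equation}\label{eq:pair}
he^{j(\phi+\omega)}+he^{j(\phi-\omega)}=2h\cos\omega\;e^{j\phi}.
\end{equation}
If $\phi$ is uniform and independent of $\omega$, both phases on the left are uniform. So by repeating the inputs in two steps and adding the outputs, we can give a link of magnitude $h$ any circularly symmetric gain of modulus at most $2h$. We do this independently on different links. Unused links get gain zero, which removes all interference between the sets.

Let $G$ be an $m\times k$ matrix of independent $\mathcal{CN}(0,1)$ entries. A $1/4$-net of the unit sphere with $81^k$ points and the Chernoff bound show that $\|G^*G-mI\|\le m/2$ with probability at least $1-2\cdot81^ke^{-m/40}\ge1/2$. On this \emph{good} event put $\Psi=\arccos(\frac12\sqrt m\,(G^*G)^{-1/2})$, and otherwise put $\Psi=0$. Let $G_\pm=Ge^{\pm j\Psi}$.

The polar factor $\Phi=G(G^*G)^{-1/2}$ is a uniformly distributed isometry, independent of $G^*G$. Since $e^{\pm j\Psi}$ is a unitary function of $G^*G$ that commutes with it, each of $G_\pm$ has the same law as $G$. On the good event,
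$$G_++G_-=\sqrt m\,\Phi.$$

Truncate the moduli of the entries of $G_\pm$ at a level $v$, and let $A$ be the sum of the two truncated matrices. By (\ref{eq:pair}), four steps realize the matrix $\sqrt gA/v$ from the sources to the relays. Four more realize $\sqrt gA^*/v$ from the relays to the destinations. Each hop has noise variance $4$.

The entries of each truncation error are independent and circularly symmetric, with second and fourth absolute moments at most $2e^{-v^2}$. Let $E=A-G_+-G_-$. Expanding the traces and using the triangle inequality for the Schatten norms gives
$$\EE\|E\|_F^2\lesssim mke^{-v^2},\qquad\EE\|E^*E\|_F^2\lesssim m^2ke^{-v^2}.$$
On the good event, $A^*A-mI=\sqrt m(\Phi^*E+E^*\Phi)+E^*E$. By symmetry, given this event, each row of $A^*A/m-I$ has expected squared norm $\lesssim e^{-v^2}$.

Let $\Gamma_0$ be a large constant, and put
$$p=\max\Big(s,\frac{\Gamma_0}{gm}\Big),\quad\Gamma=pgm,\quad v^2=\log\Gamma,\quad\gamma=\frac\Gamma{v^2}.$$
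The batch is active if the good event occurs and an independent coin of probability $s/p$ succeeds. Otherwise its nodes are silent. Active sources use power $p$. A relay then observes power at most $4+\gamma$, and scales its observation by $\sqrt{p/(4+\gamma)}$. After normalization, the destinations obtain
$$\frac{A^*A}mX+\frac{A^*Z}{\sqrt{\gamma m}}+\frac{\sqrt{4+\gamma}}\gamma Z',$$
where $Z$ and $Z'$ have variance $4$. The mean square error is $\lesssim e^{-v^2}+1/\gamma$, which is below $\Gamma^{-1/2}$ for $\Gamma_0$ large. Lemma~\ref{lem:script} gives each pair the rate
$$\frac s{32p}\log\Gamma\gtrsim\log(1+sgm).\eqno\square$$

Applied to the set of all nodes, Lemma~\ref{lem:two} gives $C_n\gtrsim n\log(1+\SNR_l)$ for \emph{every} placement and pairing. This proves the first line of (\ref{eq:main}).

The lemma also closes the gap in \cite[Thm.~1]{Niesen}. For $n$ nodes of unit power in a unit square, at separation $n^{-O(1)}$, the outer bound there limits the total rate into and out of each node to $O(\log n)$. Lemma~\ref{lem:two} achieves this region up to a constant factor.

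\subsection{Multihop Between Cells}

W.h.p.\ the nodes contain a Poisson process of intensity $1/2$: take the first $\mathrm{Poisson}(n)$ of them. Divide the network into cells of side $\ell\ge1$, where $\sqrt n/\ell$ is a power of two. Each cell will be declared good or bad according to the Poisson points in it. Put $L=\ell$ if $\ell\ge\log n$. Otherwise let $L/\ell$ be the least power of two that is at least $\log_2n$.

\begin{lemma}\label{lem:route}
Suppose that the cells are independently good with probability at least $1-2^{-14}$, and that w.h.p.\ all are good if $\ell\ge\log n$. Suppose that every good cell has $m\gtrsim\ell^2$ numbered terminals. Finally, suppose that in any family of disjoint ordered pairs of adjacent good cells, all terminals of the first cells can send to their counterparts at rate $\rho$. Then w.h.p.
\begin{equation}\label{eq:route}
C_n\gtrsim\min\Big\{\sqrt n\,\ell\rho,\ \frac{n\ell}L\log(1+sL^{2-\alpha})\Big\}.
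\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:route}. If $\ell<\log n$ and $\rho\lesssim\log(1+s)$, the first term is the smaller one, since $L\lesssim\log^2n$.

Let $\ell$ be at least a large constant, and call a cell good if it has at least $\ell^2/4$ Poisson points. Lemma~\ref{lem:two} provides $\rho\asymp\log(1+s\ell^{2-\alpha})$. For all such $\ell$, therefore,
$$C_n\gtrsim\sqrt n\,\ell\log(1+s\ell^{2-\alpha}).$$
If $\alpha\ge3$ and $\SNR_l<1\le s$, we take $\ell\asymp s^{1/(\alpha-2)}$, the cell size of the hybrid scheme in \cite{OJTL}. If $s<1$, we take $\ell$ constant. This proves the second and fourth lines of (\ref{eq:main}). It also proves all the remaining lower bounds when $\alpha=4$ or $\Lambda$ is bounded.

\subsection{Opportunistic Beamforming}

Let $3\le\alpha<4$, and let $s$ be below a small constant. Choose
$$\ell\asymp\Lambda^{1/4}\text{ with }\ell^4\le\tfrac14\log\tfrac1s,\qquad q=4^J\asymp\ell^{2-4/\alpha}.$$

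\begin{lemma}\label{lem:opp}
The hypotheses of Lemma~\ref{lem:route} can be met with $\rho\asymp s\,q^{1-\alpha/2}$.
\end{lemma}

Since $\ell<\log n$ and $\ell q^{1-\alpha/2}\asymp\ell^{4\eta}$, this gives $C_n\gtrsim\sqrt n\,s\Lambda^\eta$. At $\alpha=3$ we have $\eta=1/6$. The lemma therefore completes the proofs of both theorems.

{\it Proof of Lemma~\ref{lem:opp}:} We first choose the nodes. Divide each cell into \emph{sites} whose side $a$ is of large constant order, with $\ell/a$ a power of two. Dyadic squares of side $2^ia$ have \emph{level} $i$. Color the Poisson points $0$ or $1$ at random. If a square of level $i$ has at least $4^i$ points of color $i\bmod2$, fix $4^i$ of them as its \emph{group}. A site is good if all the squares of levels $0,\dots,J$ containing it have groups. This fails with probability at most $\sum_i\exp(-a^24^i/K)$.

A cell is good if at least three quarters of its sites are good. For $a$ large, Markov's inequality gives the probability required in Lemma~\ref{lem:route}. Let a cell have $4\kappa$ squares of level $J$, so that $\kappa q\asymp\ell^2$. In a good cell, at least $2\kappa$ of them contain $q/2$ good sites each. Fix $\kappa$ of these as \emph{terminal squares} and $\kappa$ as \emph{relay squares}, and number $q/2$ good sites in each. The terminals are the single nodes forming the groups of the numbered sites in the terminal squares.

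We next describe a hop, which has $q/2$ batches. Batch $r$ carries $\kappa$ symbols and uses the groups of the squares containing the sites numbered $r$. Its stages are as follows.
\begin{itemize}
\item[1)] In each terminal square of the first cell, the symbol climbs from level $0$ to level $J$, one level per stage.
\item[2)] A \emph{long} stage sends the symbols to the level-$J$ groups of the relay squares of the first cell.
\item[3)] The signals descend to level $0$ and climb back to level $J$.
\item[4)] A second long stage sends them to the level-$J$ groups of the terminal squares of the second cell.
\item[5)] The signals descend to the terminals.
\end{itemize}
The transmitters and receivers of each stage are disjoint. A local stage at level $i$ gives all links from a group to the next one the same gain $\sqrt g$, with $g\asymp2^{-i\alpha}$. A long stage gives all links from the $y$th group to the $y'$th group the gain $\sqrt g\,e^{\pm2\pi jyy'/\kappa}$, with $g\asymp\ell^{-\alpha}$. The two long stages use opposite signs. In each case $\sqrt g$ is at most the physical magnitude. All other links get gain zero.

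These gains can be realized in four steps per stage. For a link of magnitude $h$ and a prescribed gain $Ae^{j\phi}$ with $0\le A\le h$, take $v$ uniform on $[-\frac12,\frac12]$ and $v'=A/(2h)-v$. Use the phases $\phi\pm\arccos v$ and $\phi\pm\arccos v'$. By (\ref{eq:pair}), the four gains add up to $Ae^{j\phi}$. Each of these phases has density at most $2\pi$ relative to the uniform law.

A stage prescribes at most $\ell^4$ links. In each step their joint density $f$ is therefore at most $(2\pi)^{\ell^4}\le s^{-1/2}$. We activate each pair of cells independently with probability $\tau\le\sqrt s$. An inactive pair is silent, and the phases of its prescribed links are drawn from the density $(1-\tau f)/(1-\tau)$. All other links use phases $\phi,\phi+\pi,\phi,\phi+\pi$ with $\phi$ uniform. Every step then has independent uniform phases, so we have a script of length $T=2q(4J+2)$.

It remains to choose the amplifications. Number the successive layers of groups by $h$, and let $n_h$ be the group size. The receivers of a stage depend only on the averages of the transmitted values over the groups. Suppose the transmitters use amplitude $\lambda_h$. A node of layer $h+1$ then receives $\lambda_h\sqrt{G_h}\,n_h$ times a coordinate of a unitary transform of these averages, plus noise of variance $4$. Here $G_h=g$ in a local stage and $G_h=\kappa g$ in a long one.

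Each node divides by this factor. We choose $\lambda_h$ so that its new noise has variance $n_{h+1}\delta_{h+1}$. For a layer of level $i$, we take
$$\delta_h=\begin{cases}4^{-i}/10&\text{if it is reached by climbing}\\2^{i-J}/10&\text{otherwise,}\end{cases}$$
and $\delta_0=0$. Layer $h$ adds noise of variance $\delta_h$ to the group averages, and $\sum_h\delta_h\le1/2$. The two Fourier transforms cancel. So every symbol arrives with mean square error at most $1/2$.

A node of layer $h$ holds a value of power at most $2+n_h\delta_h$. Its energy in the stage is thus
$$\lesssim\frac{1+n_h\delta_h}{G_h\,n_h^2\,n_{h+1}\delta_{h+1}}.$$
A group of level $i$ takes part in at most $4^i$ batches. Summed over the batches, the energy of one of its nodes is at most a constant times
\begin{align*}
&2^{i(\alpha-2)}&&\text{in a climbing stage,}\\
&\ell^\alpha/(\kappa q^2)\asymp q^{\alpha/2-1}&&\text{in a long stage,}\\
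&2^{i(\alpha-2)}+2^{J+i(\alpha-5)}&&\text{in a descending stage.}
\end{align*}
A node lies in at most one group per level. As $3\le\alpha<4$, its total energy is at most $Kq^{\alpha/2-1}$. We may therefore take $\tau=Ts\,q^{1-\alpha/2}/K$, which is below $\sqrt s$ for small $s$. Lemma~\ref{lem:script} gives $\rho=(\tau/T)\log2$.\hfill$\square$

\section{Conclusion}\label{sec:conc}

Which features of the known scaling laws belong to the network, and which to the schemes used to prove them? In the phase fading model, the overhead of hierarchical cooperation belongs to the scheme. Two hops give the right order in Regime I, and in Regime II when $\alpha<3$. The same two hops, used between cells, give the right order in Regime IV. In Regime III the network has more to offer than multihop when $\alpha<4$, and Theorem~\ref{thm:main} says how much. Our schemes need global channel knowledge and very long delays, so they establish limits and are not practical designs.

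The order of the capacity remains open in the two cases of Theorem~\ref{thm:crit}. At $\alpha=3$, every distance scale contributes equally to (\ref{eq:cut}), and we do not know whether one scheme can collect all these contributions.

\appendices

\section{Proofs of Lemmas~\ref{lem:geo} and~\ref{lem:block}}\label{app:geo}

{\it Proof of Lemma~\ref{lem:geo}:} Let $N_z$ be the number of nodes in the unit square indexed by $z\in\mathbb Z^2$, and let $N^*$ be the Hardy--Littlewood maximal function of $N$. A node $k$ in square $z$ has $D_k\lesssim N_z^*$. The maximal inequality in $\ell^{p+1}(\mathbb Z^2)$ gives
$$\sum_kD_k^p\lesssim\sum_z(N_z^*)^{p+1}\lesssim\sum_zN_z^{p+1}.$$
The last summands have bounded means and variances. They are negatively correlated, because the counts are multinomial. By Chebyshev's inequality their sum is $\lesssim n$ w.h.p.

Join $i$ and $k$ if $r_{ik}\le1/(4\max(D_i,D_k))$, and let the clusters be the connected components. Suppose the disc of radius $1/2$ around $k$ holds $\nu$ nodes. Each of them has $D_i\ge\nu$, so its edges have length at most $1/(4\nu)$. A simple path from $k$ would have to leave the disc within $\nu$ edges, of total length at most $1/4$, which is impossible. This proves the first property. If $r_{ik}\le1$, then $D_i\le4D_k$, which gives the second.\hfill$\square$

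{\it Proof of Lemma~\ref{lem:block}:} The deterministic bounds follow from (\ref{eq:gb}). The entries of $H_b$ are independent, centered and bounded by $\sqrt{g_b}$. Hence $\|H_b\|\le K\sqrt{g_bM_b}$ with probability at least $1/2$ \cite[Thm.~4.4.5]{Ver}.

We use Talagrand's convex distance inequality \cite[Thm.~4.1.1]{Tal} in the following form. Suppose that independent coordinates each range over a set of diameter at most $\Delta$, and that an event has probability at least $1/2$. Then the Euclidean distance to its convex hull exceeds $y\Delta$ with probability at most $2e^{-y^2/4}$.

Take $\Delta=2\sqrt{g_b}$ and $y^2=4(\Lambda+\alpha\log\ell)$. Outside an event of probability at most $\min(1,s)\ell^{-\alpha}$, the matrix $H_b$ is within Frobenius distance
$$4\sqrt{\Lambda\ell^{-\alpha}}+4\sqrt{\alpha\ell^{-\alpha}\log\ell}$$
of a matrix of norm at most $K\ell^{1-\alpha/2}$, supported on the links of $b$. Split the difference in proportion to these two terms. The first part is $H_b''$. The second has norm $\lesssim\ell^{1-\alpha/2}$ and is included in $H_b'$.\hfill$\square$

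\section{Proof of Lemma~\ref{lem:route}}\label{app:route}

We follow the highway construction of \cite{FDTT}. Divide the network into squares of side $L$, and into horizontal and vertical slabs of width $L$. Put $h=L/\ell$. We claim that w.h.p.\ every slab is crossed lengthwise by at least $h/2$ disjoint paths of adjacent good cells. We call these paths highways.

The claim is immediate if $\ell\ge\log n$. Otherwise, suppose it fails in some slab. By Menger's theorem and planar duality, the two long sides of the slab are joined by a self-avoiding path of cells, with diagonal steps allowed, that contains fewer than $h/2$ good cells. This path has $k\ge h$ cells, more than half of them bad. The probability of this event is at most
$$2\sqrt n\sum_{k\ge h}8^k\,2^k\,2^{-7k}\lesssim n^{-5/2},$$
since $h\ge\log_2n$. A union bound over at most $3\sqrt n$ slabs proves the claim.

Each highway consists of $m$ lanes, one for each terminal number. Sharing time among a bounded number of families of cell pairs, we give every lane a rate $\gtrsim\rho$ in both directions. A slab has $\gtrsim L\ell$ lanes. Each lane has a terminal in every $L$-square of the slab, and we fix one as its access point there.

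A source splits its message evenly over the lanes of its horizontal slab. The message travels to the $L$-square where this slab meets the vertical slab of the destination. There it is split evenly over the vertical lanes, and it continues to the $L$-square of the destination. The three transfers inside $L$-squares use Lemma~\ref{lem:two}.

Since $L\ge\log n$, the Chernoff bound shows that w.h.p.\ every $L$-square contains between $L^2/2$ and $2L^2$ nodes and is the turning square of at most $2L^2$ pairs. At rate $R$ per pair, each lane therefore carries $\lesssim R\sqrt n/\ell$. In the transfers, each node sends and receives $\lesssim RL/\ell$. These loads are feasible if they are at most small constant multiples of $\rho$ and $\log(1+sL^{2-\alpha})$, respectively. This gives (\ref{eq:route}).\hfill$\square$

\begin{thebibliography}{99}
\bibitem{GK} P. Gupta and P. R. Kumar, ``The capacity of wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 46, 2000.
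\bibitem{OJTL} A. \"Ozg\"ur, R. Johari, D. Tse, and O. L\'ev\^eque, ``Information theoretic operating regimes of large wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010; arXiv:0804.3271.
\bibitem{OLT} A. \"Ozg\"ur, O. L\'ev\^eque, and D. Tse, ``Hierarchical cooperation achieves optimal capacity scaling in ad hoc networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, 2007.
\bibitem{GXS} J. Ghaderi, L.-L. Xie, and X. Shen, ``Hierarchical cooperation in ad hoc networks: Optimal clustering and achievable throughput,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009.
\bibitem{NGS} U. Niesen, P. Gupta, and D. Shah, ``On capacity scaling in arbitrary wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009; arXiv:0711.2745.
\bibitem{Niesen} U. Niesen, ``Interference alignment in dense wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011; arXiv:0912.0868.
\bibitem{FDTT} M. Franceschetti, O. Dousse, D. Tse, and P. Thiran, ``Closing the gap in the capacity of wireless networks via percolation theory,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, 2007.
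\bibitem{XK} L.-L. Xie and P. R. Kumar, ``On the path-loss attenuation regime for positive cost and linear scaling of transport capacity in wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, 2006.
\bibitem{NGJV} B. Nazer, M. Gastpar, S. A. Jafar, and S. Vishwanath, ``Ergodic interference alignment,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.
\bibitem{JCJ} S.-W. Jeon, S.-Y. Chung, and S. A. Jafar, ``Degrees of freedom region of a class of multi-source Gaussian relay networks,'' arXiv:1005.1715.
\bibitem{Song} A. Song, ``Sum of Gaussian vectors and large sets,'' arXiv:2602.22342.
\bibitem{MLO} A. Merzakreeva, O. L\'ev\^eque, and A. \"Ozg\"ur, ``Telescopic beamforming for large wireless networks,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2013.
\bibitem{ND} U. Niesen and S. Diggavi, ``The approximate capacity of the Gaussian $N$-relay diamond network,'' arXiv:1008.3813.
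\bibitem{LO} J. Liu and A. \"Ozg\"ur, ``Capacity upper bounds for the relay channel via reverse hypercontractivity,'' arXiv:1811.11303.
\bibitem{LHV} J. Liu, R. van Handel, and S. Verd\'u, ``Second-order converses via reverse hypercontractivity,'' \emph{Math. Stat. Learn.}, vol. 2, 2019.
\bibitem{Borell} C. Borell, ``Positivity improving operators and hypercontractivity,'' \emph{Math. Z.}, vol. 180, 1982.
\bibitem{Ver} R. Vershynin, \emph{High-Dimensional Probability}. Cambridge Univ. Press, 2018.
\bibitem{Tal} M. Talagrand, ``Concentration of measure and isoperimetric inequalities in product spaces,'' \emph{Publ. Math. IH\'ES}, vol. 81, 1995.
\end{thebibliography}

\end{document}
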